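\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal E}
\def\p{\partial}
\def\e{\varepsilon}
\def\O{\Omega}
\def\Aa{\mathcal{A}^{axi}}
\def\Anc{\mathcal{A}_{nc}^{axi}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Axisymmetric neo-Hookean minimizers]{An elementary proof of the existence of axisymmetric neo-Hookean minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\O\subset\R^3$ be a solid of revolution. Henao and Rodiac showed that, along an axisymmetric minimizing sequence for the neo-Hookean energy, the cofactors converge weakly in $L^1$ away from the axis, and that a minimizer without cavitation exists when $\O$ lies at positive distance from the axis. We give a short proof of both statements. It rests on one observation: the only cofactor that could concentrate off the axis is a bounded multiple of $\det Du/\rho(u)$, where $\rho$ is the distance to the axis, and $1/\rho$ is locally integrable in $\R^3$. A change of variables then replaces M\"uller's higher integrability theorem. No theorem on the distributional determinant or on limits of injective maps is needed.
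\end{abstract}

\maketitle

\section{Introduction}

A neo-Hookean body with reference configuration $\O\subset\R^3$ stores, under a deformation $u:\O\to\R^3$, the energy
\begin{equation}\label{E}
E(u)=\int_\O |Du|^2+H(\det Du).
\end{equation}
Here $H:(0,+\infty)\to[0,+\infty)$ is convex and
\begin{equation}\label{propH}
\lim_{t\to+\infty}\frac{H(t)}{t}=\lim_{t\to0^+}H(t)=+\infty .
\end{equation}
We put $H=+\infty$ on $(-\infty,0]$, which makes $H$ convex and lower semicontinuous on $\R$.

Quadratic growth is too weak for the existence theories of Ball \cite{Ball} and M\"uller-Spector \cite{MS}. If cavities may open, $E$ can fail to be weakly lower semicontinuous \cite{BM}. Cavities can be excluded by means of the surface energy of Henao--Mora-Corral \cite{HM}. This is the supremum $\E(u)$ of
\[
\E_u(f)=\int_\O\langle\cof Du(x),D_xf(x,u(x))\rangle+\det Du(x)\dive_yf(x,u(x))\,dx
\]
over all $f\in C_c^\infty(\O\times\R^3,\R^3)$ with $|f|\le1$. By linearity, $\E(u)=0$ means that $\E_u(f)=0$ for every $f$. This condition is not weakly closed: Conti-De Lellis \cite[Section 6]{CDL} found a sequence of axisymmetric maps with bounded energy whose cofactors concentrate on the axis and whose limit violates it. Henao-Rodiac \cite{HR} showed that, for axisymmetric maps, concentration is confined to the axis. Their setting is as follows. We write $(r,\theta,z)$ for the cylindrical coordinates about the vertical axis $O_z$, and $e_r,e_\theta,e_z$ for the associated unit vectors.

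\begin{definition}
A domain is axisymmetric if it is invariant under the rotations about $O_z$. A map $u$ on such a domain is axisymmetric if, for some $v=(v_1,v_2)$,
\[
u=v_1(r,z)e_r+v_2(r,z)e_z\quad\text{and}\quad v_1\ge0\qquad\text{a.e.}
\]
\end{definition}

\begin{definition}
Fix $M>0$, two smooth bounded axisymmetric domains $\O,\O'$ and an axisymmetric $C^1$ diffeomorphism $g:\overline\O\to\overline{\O'}$. The admissible classes are
\begin{align*}
\Aa:=\{u\in W^{1,2}(\O,\R^3);\ &u\text{ is axisymmetric},\ u=g\text{ on }\p\O,\ \|u\|_\infty\le M,\\
&\det Du>0\text{ a.e.},\ u\text{ is one-to-one a.e.}\}
\end{align*}
and $\Anc:=\{u\in\Aa;\ \E(u)=0\}$.
\end{definition}

As in \cite{HR}, the data are understood to be such that $\inf_{\Anc}E<+\infty$; when $\det Dg>0$ and $|g|\le M$, the map $g$ itself is a competitor of finite energy. Every minimizing sequence is then bounded in $W^{1,2}$ and has a weakly convergent subsequence. Our purpose is to give a simpler proof of the main theorem of \cite{HR}.

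\begin{theorem}[Henao-Rodiac {\cite[Theorem 1.1]{HR}}]\label{main}
If $(u_n)_n$ is a minimizing sequence for $E$ in $\Anc$ and $u_n\rightharpoonup u$ in $W^{1,2}$, then
\[
\cof Du_n\rightharpoonup\cof Du\quad\text{in }L^1(K)\text{ for each compact set }K\subset\O\setminus O_z .
\]
If in addition $\inf_\O r>0$, then $E$ attains its infimum on $\Anc$.
\end{theorem}

Away from the axis, all the cofactors of an admissible map are bounded by a multiple of $|Du|$, except one: the planar Jacobian $\det Dv$. In \cite{HR} this entry is handled by M\"uller's theorem on the higher integrability of nonnegative Jacobians \cite{Mu}, which depends on $L\log L$ estimates for the maximal function. The limit of $\det Du_n$ is then identified by the theorem of De Lellis-Ghiraldin \cite{DLG} on the distributional determinant, or by \cite[Theorem 3]{HM}. The injectivity of the limit is taken from \cite[Theorem 2]{HM}.

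We use none of these results. Let $\rho$ be the distance to $O_z$. Our proof comes from reading the identity
\begin{equation}\label{idea}
\rho(u)\det Dv=r\det Du
\end{equation}
in both directions. First it controls $\det Dv$. Where $\rho(u)\ge\delta$, this entry is at most a multiple of $\det Du$, which is equi-integrable because $H$ is superlinear. On the remaining set, injectivity and the change of variables $y=u(x)$ give
\[
\int_{\{\rho(u)<\delta\}}\frac{\det Du}{\rho(u)}\,dx\le\int_{\{\rho<\delta,\ |y_3|\le M\}}\frac{dy}{\rho(y)}=4\pi M\delta .
\]
So the cofactors cannot concentrate off the axis. Read the other way, \eqref{idea} expresses $\det Du$ as a cofactor times a strongly convergent factor, and the determinants converge as well. Unlike M\"uller's theorem, this argument needs injectivity and the growth of $H$, but both are hypotheses of Theorem \ref{main}. Apart from basic facts on Sobolev spaces and convexity, the only result we quote is the area formula.

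The step that we have not found in the literature is this estimate of the cofactors, stated as \eqref{key} below. The cylindrical formulas, including \eqref{idea}, and the division of the proof into three propositions are those of \cite{HR}. The final passage to the limit in $\E_{u_n}(f)$ is that of \cite{HM,HR}. Expressing injectivity by an integral inequality that survives weak convergence is an idea of Ciarlet-Ne\v{c}as \cite{CN}, and the form with test functions is due to Giaquinta-Modica-Sou\v{c}ek \cite{GMS}. The divergence structure of the minors is used as in \cite{Ball}.

Later work has concentrated on domains that meet the axis. Barchiesi, Henao, Mora-Corral and Rodiac minimize $E$ among axisymmetric maps without the constraint $\E(u)=0$ and study a relaxed energy in \cite{BHMR1}, and they exhibit a Lavrentiev gap in \cite{BHMR2}. Henao-Kalayanamit \cite{HK} use linking numbers to show that weak limits have nonnegative Jacobian under a weaker notion of symmetry.

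Section 2 fixes the notation and Section 3 contains the proof. The cylindrical formulas are checked in the Appendix.

\section{Notations and Definitions}

Points of $\O$ are called $x$ and points of the target are called $y$. We set $\rho(y)=(y_1^2+y_2^2)^{1/2}$, so that $r=\rho(x)$, and
\[
R:=\sup_\O r,\qquad \O_a:=\{x\in\O;\ r>a\}\quad\text{for }a>0 .
\]
Matrices carry the product $\langle A,B\rangle=\tr(A^TB)$ and the corresponding norm, and $t^+=\max(t,0)$. A map is one-to-one a.e.\ if it is injective outside a null set.

\begin{definition}
Let $U\subset\R^3$ be open and bounded. A sequence $(h_n)_n$ in $L^1(U,\R^m)$ is \emph{equi-integrable} if for each $\e>0$ there is $k>0$ with $\int_U(|h_n|-k)^+\le\e$ for all $n$. We say that $\psi_n\to\psi$ \emph{boundedly} on $U$ if $\psi_n\to\psi$ in $L^1(U,\R^m)$ and $\sup_n\|\psi_n\|_\infty<+\infty$.
\end{definition}

Products of boundedly convergent sequences converge boundedly. If $u_n\to u$ in $L^1$ and $F$ is bounded and Lipschitz, then $F(\cdot,u_n)\to F(\cdot,u)$ boundedly.

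\section{Proof of Theorem \ref{main}}

Let $w=v_1e_r+v_2e_z$ be an axisymmetric map in $W^{1,2}(\O,\R^3)$, so that $v_1=\rho(w)$. In the orthonormal frame $(e_r,e_z,e_\theta)$ we have, almost everywhere (see the Appendix),
\begin{equation}\label{blocks}
Dw=\begin{pmatrix}Dv&0\\0&\frac{\rho(w)}{r}\end{pmatrix},\qquad
\cof Dw=\begin{pmatrix}\frac{\rho(w)}{r}\cof Dv&0\\0&\det Dv\end{pmatrix},
\end{equation}
where $Dv$ is the $2\times2$ Jacobian matrix of $v$ with respect to $(r,z)$. Consequently
\begin{equation}\label{det}
\det Dw=\frac{\rho(w)}{r}\det Dv=\Big\langle\cof Dw,\frac{\rho(w)}{r}\,e_\theta\otimes e_\theta\Big\rangle .
\end{equation}

We need the area formula in the following form (see \cite[3.1.8 and 3.2.5]{Fe}, \cite{Ha} or \cite[Proposition 2.6]{MS}).

\begin{theorem}[Area formula]
Let $w\in W^{1,1}(\O,\R^3)$, with a representative fixed. There is a set $S\subset\O$ of full measure such that, for every measurable $A\subset S$, the function $N_A(y):=\#\{x\in A;\ w(x)=y\}$ is measurable and
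\begin{equation}\label{area}
\int_A\phi(w)\,|\det Dw|\,dx=\int_{\R^3}\phi\,N_A\,dy\qquad\text{for every Borel function }\phi\ge0 .
\end{equation}
\end{theorem}

The next two lemmas are standard; compare \cite{CN,GMS} for the first and \cite[Lemma 6.7]{SS} for the second. We include their proofs.

\begin{lemma}\label{injective}
Let $w\in W^{1,1}(\O,\R^3)$ satisfy $\det Dw>0$ a.e. If $w$ is one-to-one a.e., then
\begin{equation}\label{CN}
\int_\O\phi(w)\det Dw\,dx\le\int_{\R^3}\phi\,dy
\end{equation}
for every Borel function $\phi\ge0$. Conversely, if \eqref{CN} holds for all nonnegative $\phi\in C_c^\infty(\R^3)$, then $w$ is one-to-one a.e.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{area} to a set $A\subset S$ of full measure on which $w$ is injective. For the converse, \eqref{area} and \eqref{CN} show that $N_S\le1$ outside a Borel null set $Z$. Hence $w$ is injective on $S\setminus w^{-1}(Z)$. Taking for $\phi$ the indicator function of $Z$ in \eqref{area}, and using $\det Dw>0$, we see that $w^{-1}(Z)$ is null.
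\end{proof}

\begin{lemma}\label{limit}
Let $U\subset\R^3$ be open and bounded. Suppose that $(h_n)_n$ is equi-integrable on $U$ and converges to $h\in L^1(U,\R^m)$ in the sense of distributions. If $\psi_n\to\psi$ boundedly on $U$, then $\int_Uh_n\cdot\psi_n\to\int_Uh\cdot\psi$.
\end{lemma}

\begin{proof}
We may assume that $|\psi_n|,|\psi|\le1$. Given $\e>0$, choose $k$ such that $(|h|-k)^+$ and all the functions $(|h_n|-k)^+$ have integral at most $\e$. Then choose $\varphi\in C_c^\infty(U,\R^m)$ with $|\varphi|\le1$ and $k\|\psi-\varphi\|_{L^1}<\e$. For large $n$,
\[
\int_U|h_n|\,|\psi_n-\varphi|\le k\|\psi_n-\varphi\|_{L^1}+2\e\le3\e ,
\]
and likewise $\int_U|h|\,|\psi-\varphi|\le3\e$. Since $\int_U(h_n-h)\cdot\varphi\to0$, we obtain
$\limsup_n|\int_Uh_n\cdot\psi_n-\int_Uh\cdot\psi|\le6\e$.
\end{proof}

The first two propositions concern any sequence such that
\begin{equation}\label{seq}
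u_n\in\Aa,\qquad\sup_nE(u_n)<+\infty,\qquad u_n\rightharpoonup u\ \text{ in }W^{1,2}(\O,\R^3).
\end{equation}
By Rellich's theorem $u_n\to u$ in $L^2$, so $u$ is axisymmetric and $\|u\|_\infty\le M$. By the weak continuity of the trace, $u=g$ on $\p\O$.

\begin{proposition}\label{cofconv}
Assume \eqref{seq} and let $a>0$. If the matrix fields $\Psi_n$ converge boundedly to $\Psi$ on $\O_a$, then
\begin{equation}\label{coflimit}
\int_{\O_a}\langle\cof Du_n,\Psi_n\rangle\to\int_{\O_a}\langle\cof Du,\Psi\rangle .
\end{equation}
In particular, taking $\Psi_n=\Psi\in L^\infty$, we have $\cof Du_n\rightharpoonup\cof Du$ in $L^1(\O_a)$.
\end{proposition}

\begin{proof}
We check the two hypotheses of Lemma \ref{limit}.

\emph{Equi-integrability.} For $\delta>0$, let $\phi_\delta$ be equal to $1/\rho$ on $\{y;\ 0<\rho(y)<\delta,\ |y_3|\le M\}$ and to $0$ elsewhere. Integrating in cylindrical coordinates gives $\int_{\R^3}\phi_\delta=4\pi M\delta$.

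Let $w\in\Aa$. By \eqref{det} and $\det Dw>0$ we have, almost everywhere, $\rho(w)>0$ and
\[
0<\det Dv=\frac{r\det Dw}{\rho(w)}\le R\Big(\frac1\delta+\phi_\delta(w)\Big)\det Dw .
\]
As $|\cof Dv|=|Dv|\le|Dw|$, formula \eqref{blocks} yields
\[
|\cof Dw|\le\frac Ma|Dw|+\frac R\delta\det Dw+R\,\phi_\delta(w)\det Dw\qquad\text{a.e.\ in }\O_a .
\]
By \eqref{CN}, the last term has integral at most $4\pi MR\delta$. For the other two terms, \eqref{propH} provides a constant $k$, independent of $w$, such that
\[
\frac Ma\,s+\frac R\delta\,t\le k+\delta\big(s^2+H(t)\big)\qquad\text{for all }s\ge0,\ t>0 .
\]
Therefore
\begin{equation}\label{key}
\int_{\O_a}\big(|\cof Dw|-k\big)^+\le\delta\big(E(w)+4\pi MR\big)\qquad\text{for all }w\in\Aa .
\end{equation}
Since $\delta$ is arbitrary and $E(u_n)$ is bounded, $(\cof Du_n)_n$ is equi-integrable on $\O_a$.

\emph{Convergence in distributions.} In Cartesian coordinates, each entry of $\cof Du_n$ has the form
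\[
\p_ip\,\p_jq-\p_jp\,\p_iq=\p_i(p\,\p_jq)-\p_j(p\,\p_iq),
\]
where $p$ and $q$ are components of $u_n$. The equality is clear for smooth $p,q$, and by density it holds in the sense of distributions for $p,q\in W^{1,2}$. The right-hand side passes to the limit because $u_n\to u$ and $Du_n\rightharpoonup Du$ in $L^2$. Thus $\cof Du_n$ converges in distributions to $\cof Du\in L^1$.
\end{proof}

\begin{proposition}\label{detconv}
Assume \eqref{seq}. If $a>0$ and $\psi_n\to\psi$ boundedly on $\O_a$, then
\begin{equation}\label{detlimit}
\int_{\O_a}\psi_n\det Du_n\to\int_{\O_a}\psi\det Du .
\end{equation}
Moreover $E(u)\le\liminf_nE(u_n)$ and $u\in\Aa$.
\end{proposition}

\begin{proof}
Identity \eqref{det} holds both for $u_n$ and for $u$. It shows that $\det Du\in L^1(\O_a)$, and that \eqref{detlimit} is the case $\Psi_n=\psi_n\frac{\rho(u_n)}{r}\,e_\theta\otimes e_\theta$ of \eqref{coflimit}.

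In particular $\det Du_n\rightharpoonup\det Du$ in $L^1(\O_a)$. The functional $h\mapsto\int_{\O_a}H(h)$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1(\O_a)$. It is therefore weakly lower semicontinuous, and
\[
\int_{\O_a}H(\det Du)\le\liminf_n\int_\O H(\det Du_n).
\]
Letting $a\to0$ and adding the Dirichlet term, we get $E(u)\le\liminf_nE(u_n)<+\infty$. This forces $\det Du>0$ a.e., since $H=+\infty$ on $(-\infty,0]$.

Only injectivity is left. For $0\le\phi\in C_c^\infty(\R^3)$, we use \eqref{detlimit} with $\psi_n=\phi(u_n)$ and then \eqref{CN} for $u_n$:
\[
\int_{\O_a}\phi(u)\det Du=\lim_n\int_{\O_a}\phi(u_n)\det Du_n\le\int_{\R^3}\phi .
\]
Letting $a\to0$, we find that $u$ satisfies \eqref{CN}. By Lemma \ref{injective}, $u$ is one-to-one a.e.
\end{proof}

\begin{proposition}\label{existence}
If $\inf_\O r>0$, then $E$ has a minimizer in $\Anc$.
\end{proposition}

\begin{proof}
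Take a minimizing sequence in $\Anc$. A subsequence satisfies \eqref{seq}, and by Proposition \ref{detconv} its limit $u$ belongs to $\Aa$ and has $E(u)\le\inf_{\Anc}E$. Let $f\in C_c^\infty(\O\times\R^3,\R^3)$. Since $\O=\O_a$ for small $a$, we may apply \eqref{coflimit} with $\Psi_n=D_xf(\cdot,u_n)$ and \eqref{detlimit} with $\psi_n=\dive_yf(\cdot,u_n)$ on all of $\O$. This gives
\[
\E_u(f)=\lim_n\E_{u_n}(f)=0 .
\]
Hence $u\in\Anc$, and $u$ is a minimizer.
\end{proof}

Every compact subset of $\O\setminus O_z$ lies in some $\O_a$, so Propositions \ref{cofconv} and \ref{existence} together prove Theorem \ref{main}.

\medskip
\textbf{Remarks:} 1) Proposition \ref{cofconv} gives slightly more than Theorem \ref{main} asserts, since the sets $\O_a$ reach the boundary of $\O$. When $\inf_\O r>0$, the cofactors converge weakly in $L^1(\O)$ and not only on compact subsets.

2) Proposition \ref{detconv} uses neither $\E(u_n)=0$ nor $\inf_\O r>0$. It therefore shows that $E$ has a minimizer in $\Aa$ even when $\O$ meets the axis, as was proved in \cite{BHMR1} with a stronger form of the boundary condition. It gives no information on $\E(u)$ in that case, because the factor $M/a$ in the proof of \eqref{key} blows up as $a\to0$.

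\section*{Appendix}

We verify \eqref{blocks}. Off the axis, cylindrical coordinates are smooth local coordinates. Hence $v_1=w\cdot e_r$ and $v_2=w\cdot e_z$ are locally $W^{1,2}$ functions of $(r,z)$ for $r>0$, and the chain rule applies. Since $\p_\theta e_r=e_\theta$, it gives
\begin{gather*}
Dw\,e_r=\p_rv_1\,e_r+\p_rv_2\,e_z,\qquad Dw\,e_z=\p_zv_1\,e_r+\p_zv_2\,e_z,\\
Dw\,e_\theta=\frac1r\,\p_\theta w=\frac{v_1}{r}\,e_\theta .
\end{gather*}
This is the first formula in \eqref{blocks}. Cofactors can be computed in any orthonormal frame, because $\cof(Q^TAQ)=Q^T(\cof A)Q$ for orthogonal $Q$. The second formula then follows from
\[
\cof\begin{pmatrix}B&0\\0&\lambda\end{pmatrix}=\begin{pmatrix}\lambda\cof B&0\\0&\det B\end{pmatrix},
\]
which holds for every $2\times2$ matrix $B$ and every $\lambda\in\R$.

\end{document}
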